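\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SL}{\widetilde{SL}_2(\mathbb R)}
\newcommand{\V}{\mathcal V}

\title{Black holes with Thurston horizon geometries\\ and independent electric and magnetic charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study five-dimensional Einstein gravity coupled to a dilaton and to several Abelian gauge fields. In this model, Bravo-Gaete and Hassa\"ine found Lifshitz black holes with Solv and Nil horizons whose electric and magnetic charges are proportional. We prove that, for the same couplings and the same asymptotics, the charges are independent. For arbitrary charges there is exactly one static homogeneous black hole for each entropy above an extremal value, and no non-degenerate one otherwise. The theorem allows for hyperscaling violation and covers pure Einstein--Maxwell theory. It also yields static black holes with an $\SL$ horizon, even in vacuum. We derive the first law with independent charges and a Smarr formula. The Solv and Nil masses are shown to lie between two explicit functions, which coincide precisely on the known solutions.
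\end{abstract}

\section{Introduction}

Gravity duals of systems with anisotropic scaling are built on the Lifshitz spacetime \cite{KLM} and its generalizations. In five dimensions, the anisotropy can be supplied by the horizon itself. Three of Thurston's eight geometries are neither of constant curvature nor products. They have metrics $\sum_I\omega_I^2$ with
\begin{equation}\label{forms}
\begin{array}{llll}
\text{Solv}: & \omega_1=x_3\,dx_1, & \omega_2=dx_2/x_3, & \omega_3=dx_3/x_3,\\
\text{Nil}: & \omega_1=dx_1, & \omega_2=dx_2, & \omega_3=dx_3-x_1dx_2,\\
\SL: & \omega_1=dx_1/x_1, & \omega_2=dx_2/x_1, & \omega_3=dx_3+dx_2/x_1 .
\end{array}
\end{equation}
Cadeau and Woolgar \cite{CW} found static vacuum black holes with Solv and Nil horizons, and left the third case open. Higher-dimensional analogues were given in \cite{Hervik}.

Charging these solutions has proved difficult. Bravo-Gaete and Hassa\"ine \cite{BH} used a dilaton and three or four gauge fields to obtain exact dyonic black holes with an arbitrary dynamical exponent $z$ and a hyperscaling violation exponent $\theta$. Their electric and magnetic charges are proportional, and they concluded that at $\theta=0$ there is no purely electric or purely magnetic solution. The exact Einstein--Maxwell solution of \cite{AS1} has the same restriction. Later exact solutions include a magnetic Solv black hole with different asymptotics \cite{FFK} and rotating Nil and $\SL$ black holes \cite{FKM}. They also include the recent power-law families of Amano \cite{Amano}, whose fluxes are fixed by the asymptotic geometry when $\Lambda\neq0$.

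Away from these special families, the charged solutions are known numerically. Arias and Salazar Landea computed electric Solv and Nil black holes with anisotropic asymptotics \cite{AS1}, and asymptotically AdS ones for all three geometries \cite{AS2}. On the mathematical side, charged black holes close to non-degenerate vacuum ones are constructed in \cite{CDK}, and static vacuum metrics with a squashed conformal infinity are studied in \cite{CSWMK}.

In this work we determine all the non-degenerate black holes within the static diagonal ansatz, with no smallness assumption. Existence is decided by an algebraic condition on the entropy and the charges, and the solution is then unique. In particular, the proportionality found in \cite{BH} comes from the power-law ansatz used there, and not from the theory. The reason behind our result is that the curvature of (\ref{forms}) and the energy of the gauge fields enter the radial equations with the same sign, which makes the effective potential concave.

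Two of our tools have precedents. Degree theory was applied to cohomogeneity one Einstein metrics by Buttsworth \cite{Butt}. The change of variable of Sec.~4 is modeled on McCann's displacement convexity \cite{McCann}. For uniqueness results with a homogeneous spherical conformal infinity, see \cite{Li}.

The paper is organized as follows. Sec.~2 presents the model and the radial equations. In Sec.~3 we state the main theorem and construct the solutions. Sec.~4 deals with their thermodynamics, from which uniqueness follows. The Solv and Nil black holes of the model of \cite{BH} are discussed in Sec.~5, and the $\SL$ horizon and the Einstein--Maxwell case in Sec.~6. We conclude in Sec.~7.

\section{Action, field equations and ansatz}

We set $8\pi G=1$ and consider
\begin{equation}\label{action}
I=\int d^5x\sqrt{-g}\Big[\frac R2-\frac12(\partial\phi)^2-\Lambda e^{\gamma\phi}-\frac14\sum_i e^{\lambda_i\phi}F_{(i)\mu\nu}F_{(i)}^{\mu\nu}\Big],
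\end{equation}
with arbitrary $\lambda_i$ and with
\[
\Lambda<0,\qquad b:=\frac43-\frac{\gamma^2}{4}>0 .
\]
The ansatz is
\begin{equation}\label{ansatz}
ds^2=-e^{2u_0}dt^2+d\rho^2+\sum_{I=1}^3e^{2u_I}\omega_I^2,\qquad
F_{(i)}=q_i\,e^{u_0-a-\lambda_i\phi}d\rho\wedge dt+p_i\,\omega_I\wedge\omega_J ,
\end{equation}
where $a=u_1+u_2+u_3$ and all functions, including $\phi$, depend only on $\rho$. For Solv we take $u_1=u_2$ and $(I,J)=(1,2)$. For Nil, each gauge field has either $(I,J)=(1,3)$ or $(I,J)=(2,3)$. For $\SL$ we take $u_1=u_2$ and $p_i=0$. The Maxwell equations and the off-diagonal Einstein equations then hold identically. The fields descend to compact quotients of the horizon, and we write $\Omega=\int\omega_1\wedge\omega_2\wedge\omega_3$.

The scalar curvature of the three-dimensional slices is given by
\[
\tfrac12R_\Sigma=-e^{-2u_3},\qquad -\tfrac14e^{2(u_3-u_1-u_2)},\qquad -e^{-u_1-u_2}-\tfrac14e^{2(u_3-u_1-u_2)}
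\]
for Solv, Nil and $\SL$ respectively. The Ricci eigenvalues are $-\frac12\partial R_\Sigma/\partial u_I$. Define
\begin{equation}\label{V}
\V=-\Lambda e^{\gamma\phi}+\frac12R_\Sigma-\frac12\sum_i\Big(q_i^2e^{-\lambda_i\phi-2a}+p_i^2e^{\lambda_i\phi-2u_I-2u_J}\Big).
\end{equation}
With a dot for $d/d\rho$ and $\Box=\partial_\rho^2+(\dot u_0+\dot a)\partial_\rho$, the field equations read
\begin{equation}\label{eom}
\begin{gathered}
\Box u_I=\frac23\V+\frac13\sum_J\frac{\partial\V}{\partial u_J}-\frac{\partial\V}{\partial u_I},\qquad
\Box\phi=-\frac{\partial\V}{\partial\phi},\\
2\dot u_0\dot a+\dot a^2-\sum_I\dot u_I^2-\dot\phi^2=2\V .
\end{gathered}
\end{equation}
The remaining Einstein equation follows from the Bianchi identity wherever $\dot a\ne0$.

We collect the shape of the slices and the dilaton into the vector
\[
Y=\big(u_1-\tfrac a3,\;u_2-\tfrac a3,\;u_3-\tfrac a3,\;\phi+\tfrac{\gamma}{2}a\big).
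\]
It lies in a linear subspace of Euclidean $\mathbb R^4$, and $\nabla$ denotes the gradient in that subspace at fixed $a$. Then
\begin{equation}\label{W}
W(a,Y):=e^{-\gamma\phi}\V=|\Lambda|-\sum_jw_j,\qquad w_j=c_j\,e^{-\alpha_ja+\beta_j\cdot Y},\qquad c_j>0 ,
\end{equation}
with one term for each curvature term and each nonzero charge. The function $W$ is jointly concave in $(a,Y)$.

From (\ref{V}), $\alpha_j-\frac\gamma2(\beta_j)_4$ equals $\frac23$, $\frac43$ or $2$ for a curvature, magnetic or electric term. Hence every convex combination $(\hat\alpha,\hat\beta)$ of the pairs $(\alpha_j,\beta_j)$ satisfies
\begin{equation}\label{pos}
2\hat\alpha+|\hat\beta|^2\ge\tfrac43+\gamma\hat\beta_4+\hat\beta_4^2\ge b>0 .
\end{equation}

Where $\dot a>0$ we use $a$ as the radial coordinate, write a prime for $d/da$, and set $P=e^{u_0+a}\dot a$ and $E=e^{u_0+a+\gamma\phi}/\dot a$. Equations (\ref{eom}) imply $\Box a=2\V$ and $\Box Y=-e^{\gamma\phi}\nabla W$, and they become
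\begin{equation}\label{sys}
P'=2EW,\qquad E'=\big(b+|Y'|^2\big)E,\qquad (PY')'=-E\,\nabla W .
\end{equation}
The metric is
\begin{equation}\label{metric}
ds^2=e^{-\gamma\phi}E\Big(-Pe^{-2a}dt^2+\frac{da^2}{P}\Big)+\sum_Ie^{2u_I}\omega_I^2 .
\end{equation}
A rescaling of $t$ multiplies $E$ and $P$ by the same constant. Suppose that $E>0$ and $Y$ are smooth up to a simple zero $a_h$ of $P$. Then all the fields are smooth there in terms of the coordinate $dv=dt+e^ada/P$. This is a non-degenerate horizon, with entropy and temperature given by
\begin{equation}\label{TS}
S=2\pi\Omega e^{a_h},\qquad TS=\tfrac12\Omega P'(a_h).
\end{equation}

It remains to specify the asymptotic behavior. We call a line $\bar Y(a)=Y_*+\eta a$ a \emph{scaling background} if
\begin{equation}\label{bg}
\delta_j:=\alpha_j-\beta_j\cdot\eta\ge0,\qquad
W_*:=|\Lambda|-\sum_{\delta_j=0}w_j^*>0,\qquad
\sum_{\delta_j=0}w_j^*\beta_j=2W_*\eta .
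\end{equation}
Here $w_j^*$ is the constant value of $w_j$ along the line when $\delta_j=0$. The other terms decay like $e^{-\delta_ja}$. Once they are dropped, (\ref{bg}) says that (\ref{sys}) is solved by $\bar Y$ together with
\[
\bar E=E_0e^{\kappa a},\qquad \bar P=\frac{2W_*}{\kappa}\bar E,\qquad \kappa=b+|\eta|^2 .
\]
The constant $E_0>0$ fixes the unit of time. The Lifshitz, hyperscaling violating and AdS asymptotics of Secs.~5 and 6 are all of this type.

\section{Black holes with arbitrary charges}

Fix the charges and a scaling background, and put $y=Y-\bar Y$. By a \emph{black hole} we mean a solution of the form (\ref{ansatz}) which starts from a regular non-degenerate horizon at $\rho=0$, and for which $a\to\infty$ and $y\to0$ at the outer end. Define
\begin{equation}\label{ext}
a_{\rm ext}=\inf\{a:\ W(a,Y)>0\text{ for some }Y\}\in[-\infty,\infty),\qquad S_{\rm ext}=2\pi\Omega e^{a_{\rm ext}} .
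\end{equation}
Since $W$ is nondecreasing in the direction $(1,\eta)$, the set in (\ref{ext}) is the open half-line $a>a_{\rm ext}$.

\begin{theorem}\label{main}
For every $S>S_{\rm ext}$ there is exactly one black hole of entropy $S$, up to a rescaling of $t$. There is none with $S\le S_{\rm ext}$. The time can be normalized so that $y$, $y'$, $E/\bar E-1$ and $P/\bar P-1$ are $O(e^{-\mu a})$ for some $\mu>0$.
\end{theorem}

Note that no relation among the charges is required, and that the threshold is found by maximizing the explicit function (\ref{W}). In this section we prove everything except uniqueness, which is obtained in Sec.~4.

\subsection{A priori estimates}

Equations (\ref{eom}) give the focusing equation
\[
\frac{d}{d\rho}\big(e^{-u_0}\dot a\big)=-e^{-u_0}\Big(\sum_I\dot u_I^2+\dot\phi^2\Big)\le0 .
\]
For a black hole $a\to\infty$, so $e^{-u_0}\dot a$ is positive everywhere and has a positive limit at the horizon. There $e^{u_0}\simeq2\pi T\rho$, the other functions are smooth in $\rho^2$, and $\Box a=2\V$ gives $\dot a\simeq\V\rho$. Therefore $W>0$ at the horizon, which proves that $S>S_{\rm ext}$ is necessary. It also shows that every black hole is described by (\ref{sys}) on $[a_h,\infty)$, with $E>0$, $P(a_h)=0$, $P'(a_h)>0$, and $P>0$ for $a>a_h$.

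From now on $a_h>a_{\rm ext}$, and $Y_0$ is a point with $W(a_h,Y_0)>0$. Along a solution, (\ref{sys}) and the concavity of $W$ give
\begin{equation}\label{maxp}
(PW')'\le E\big(2W\,\partial_aW-|\nabla W|^2\big),
\end{equation}
where $W'$ is the total derivative. At a minimum of $W(a,Y(a))$, either interior or at the horizon, the left side is nonnegative. At such a point,
\begin{equation}\label{star}
|\nabla W|^2\le2W\,\partial_aW .
\end{equation}

\begin{lemma}\label{L1}
There is $\epsilon>0$ such that (\ref{star}) fails whenever $a\ge a_h$ and $W\le\epsilon$. It depends on $a_h$ and the $c_j$ only through a positive lower bound $\epsilon_0$ for $W(a_h,Y_0)$.
\end{lemma}

\begin{proof}
Let $w=\sum_jw_j$, and let $(\hat\alpha,\hat\beta)$ be the average with weights $w_j/w$. Then (\ref{star}) reads $w|\hat\beta|^2\le2W\hat\alpha$. If $W<0$, this forces $\hat\alpha\le0$. As $|W|<w$, we get $|\hat\beta|^2\le-2\hat\alpha$, which contradicts (\ref{pos}).

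Suppose next that (\ref{star}) holds along a sequence with $0\le W\to0$. We allow $a_h$, $Y_0$ and the $c_j$ to vary, subject to $W(a_h,Y_0)\ge\epsilon_0$. Put $w_j^0=w_j(a_h,Y_0)$. Along a subsequence, $w_j\to v_j$ and $w_j^0\to v_j^0$, with $\sum v_j=|\Lambda|$ and, by (\ref{star}), $\sum v_j\beta_j=0$. Now
\[
\log(w_j/w_j^0)=-\delta_j(a-a_h)+\beta_j\cdot\big(Y-Y_0-\eta(a-a_h)\big).
\]
Summing over the $j$ with $v_j>0$ and using $\log x\ge1-1/x$, we find
\[
0\ge\sum v_j\log\frac{w_j}{w_j^0}\ge\sum v_j\Big(1-\frac{w_j^0}{w_j}\Big)\longrightarrow\sum(v_j-v_j^0)\ge\epsilon_0 ,
\]
a contradiction.
\end{proof}

We decrease $\epsilon$ so that $\epsilon<\min(\epsilon_0,W_*/2)$. We also fix $a_2>a_h$ such that $W(a,\bar Y(a))\ge W_*/2$ for $a\ge a_2$. On the convex region $W>0$, introduce the convex function
\begin{equation}\label{Psi}
\Psi(a,y)=-\log W(a,\bar Y(a)+y)-2\eta\cdot y .
\end{equation}
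The last equation in (\ref{sys}) becomes
\begin{equation}\label{yeq}
(Py')'=\tfrac12P'\,\nabla\Psi .
\end{equation}
Let $\Psi_\infty(y)$ be the same function with the decaying terms dropped. Then $\Psi\ge\Psi_\infty$. By (\ref{bg}), $y=0$ is a critical point of the convex function $\Psi_\infty$, hence a minimum.

\begin{lemma}\label{L2}
Consider a solution of (\ref{sys}) from a horizon at $a_h$ up to $a_1\in(a_2,\infty]$, with $E>0$, with $P>0$ outside the horizon, and with $y\to0$ at $a_1$. Then
\[
W\ge\epsilon,\qquad |y|+|y'|\le Ce^{-\mu a}.
\]
The constants $C,\mu>0$ are independent of $a_1$. They are locally uniform in $a_h$ and in the $c_j$ with $\delta_j>0$, and remain uniform when these $c_j$ decrease.
\end{lemma}

\begin{proof}
At $a_1$ we have $W>\epsilon$. If $W$ went below $\epsilon$, it would attain a minimum before $a_1$, against Lemma \ref{L1}. So $W\ge\epsilon$.

By (\ref{sys}), $Y'(a)$ is the average of $-\nabla W/(2W)$ over $[a_h,a]$ with weight $P'$. Hence
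\begin{equation}\label{Yp}
|Y'|\le\frac{|\Lambda|}{2\epsilon}\max_j|\beta_j| .
\end{equation}
Since $E'\ge bE$, we have $P\le2|\Lambda|E/b$, and so $P'/P\ge b\epsilon/|\Lambda|$. Choose $\mu>0$ with $4\mu\le b\epsilon/|\Lambda|$ and with $2\mu$ smaller than every positive $\delta_j$. For $0<\nu\le2\mu$ we have $(Pe^{-\nu a})'\ge\frac12P'e^{-\nu a}$. Therefore, for $a\ge a_2$,
\begin{equation}\label{avg}
\int_{a_2}^aP'(x)e^{-\nu x}dx\le2P(a)e^{-\nu a},\qquad \frac{P(a_2)}{P(a)}\le e^{-4\mu(a-a_2)} .
\end{equation}

For $a\ge a_2$, convexity gives
\[
y\cdot\nabla\Psi\ge\Psi(a,y)-\Psi(a,0)\ge\Psi_\infty(0)-\Psi(a,0)\ge-Ce^{-2\mu a}.
\]
By (\ref{yeq}), the function $H=|y|^2$ then obeys $(PH')'\ge-CP'e^{-2\mu a}$. Integrating from $a_2$ with the help of (\ref{Yp}) and (\ref{avg}), we obtain $H'\ge-C(1+|y(a_2)|)e^{-2\mu a}$. A second integration, from $a$ to $a_1$, gives
\[
|y(a)|^2\le C\big(1+|y(a_2)|\big)e^{-2\mu a}.
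\]
Taking $a=a_2$ bounds $y(a_2)$, so $|y|\le Ce^{-\mu a}$ for $a\ge a_2$. As $\nabla\Psi_\infty(0)=0$, it follows that $|\nabla\Psi|\le Ce^{-\mu a}$. Then (\ref{yeq}) and (\ref{avg}) give the bound on $y'$. On $[a_h,a_2]$ both bounds follow from (\ref{Yp}).
\end{proof}

\subsection{Existence}

Fix a finite $a_1>a_2$. For $\tau\in[0,1]$ let $W_\tau(a,Y)=W(a_h+\tau(a-a_h),Y)$. Given $Y\in C^1[a_h,a_1]$ with $W_\tau>0$ along it, set
\[
E=\exp\int_{a_h}^a\big(b+|Y'|^2\big),\qquad P=\int_{a_h}^a2EW_\tau .
\]
Define a new function $K_\tau Y$ by $(K_\tau Y)(a_1)=(1-\tau)Y_0+\tau\bar Y(a_1)$ and
\begin{equation}\label{K}
(K_\tau Y)'(a)=-\frac{\tau}{P}\int_{a_h}^aE\,\nabla W_\tau
=-\frac{\tau\int_0^1(E\,\nabla W_\tau)(a_s)\,ds}{2\int_0^1(EW_\tau)(a_s)\,ds},
\end{equation}
where $a_s=a_h+s(a-a_h)$. Consider the bounded, relatively open set
\[
\mathcal O=\big\{(\tau,Y)\in[0,1]\times C^1:\ \min W_\tau>\epsilon/2,\ \|Y\|_{C^1}<R\big\}.
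\]
The last form of (\ref{K}) shows that, on $\overline{\mathcal O}$, the map $K$ is continuous and $(K_\tau Y)'$ is uniformly Lipschitz. So $K$ is compact. The same formula shows that a fixed point of class $C^m$ is of class $C^{m+1}$. Fixed points are thus smooth up to the horizon.

For $\tau>0$, a fixed point satisfies (\ref{maxp}) with an extra factor $\tau$ on the right, and with $W$ and its derivatives evaluated at $(a_h+\tau(a-a_h),Y)$. So (\ref{star}) still holds at any minimum before $a_1$. At $a_1$, concavity gives
\[
W_\tau\ge(1-\tau)W(a_h,Y_0)+\tau W(a_1,\bar Y(a_1))>\epsilon .
\]
Lemma \ref{L1} then yields $W_\tau\ge\epsilon$, and (\ref{Yp}) follows as before. For $\tau=0$ the only fixed point is the constant $Y_0$. Hence, for large $R$, no fixed point lies on $\partial\mathcal O$.

By the homotopy invariance of the Leray--Schauder degree \cite{Deimling}, the degree of $1-K_\tau$ on the slices of $\mathcal O$ is independent of $\tau$. It equals one, because $K_0$ is the constant map $Y_0$. Thus $K_1$ has a fixed point, which solves (\ref{sys}) with $y(a_1)=0$.

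Now let $a_1\to\infty$. By Lemma \ref{L2} and (\ref{K}), a subsequence converges in $C^1$ on compact intervals. The limit is a smooth solution on $[a_h,\infty)$ which obeys the bounds of Lemma \ref{L2}, so it is a black hole.

Finally, Lemma \ref{L2} with $a_1=\infty$ applies to every black hole. Since $E'/E=\kappa+2\eta\cdot y'+|y'|^2$, we can normalize the time so that
\begin{equation}\label{N}
E=\bar E\,Ne^{2\eta\cdot y},\qquad N=\exp\Big(-\int_a^\infty|y'|^2\Big),\qquad P'=2\bar E\,Ne^{-\Psi}.
\end{equation}
The falloff stated in Theorem \ref{main} follows. We use this normalization from now on.

\section{Thermodynamics and uniqueness}

We call a charge \emph{free} if its term in (\ref{W}) has $\delta_j>\kappa$, which means that it decays faster than the mass term. The other terms belong to the asymptotic data and are kept fixed. For a free charge we write $Q_j=\Omega q_i$ or $Q_j=\Omega p_i$, and we define
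\begin{equation}\label{MPhi}
M=\frac\Omega2\lim_{a\to\infty}\big(P_{\rm ref}-P\big),\qquad
\Phi_j=\frac{2\Omega}{Q_j}\int_{a_h}^\infty E\,w_j\,da .
\end{equation}
Here $P_{\rm ref}$ belongs to a fixed solution with the same asymptotic data. If all the decaying terms are free, we take $P_{\rm ref}=\bar P$. For an electric charge, $\Phi_j=\int F_{at}\,da$ is the usual potential difference. For a magnetic charge, it is the analogous integral of the dual field strength.

\begin{theorem}\label{thermo}
The mass is finite. Two black holes that differ only in their entropy and in the values of some nonzero free charges satisfy
\begin{equation}\label{tangent}
\tilde M-M\ \ge\ TS\log\frac{\tilde S}{S}+\sum_j\Phi_jQ_j\log\Big|\frac{\tilde Q_j}{Q_j}\Big| .
\end{equation}
The mass is a convex $C^1$ function of $\log S$ and of these $\log|Q_j|$, and
\begin{equation}\label{first}
dM=T\,dS+\sum_j\Phi_j\,dQ_j .
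\end{equation}
If all the decaying terms are free, then $\kappa M=TS+\frac12\sum_j\delta_j\Phi_jQ_j$. If $\kappa>1$, then for any fixed charges every temperature $T>0$ occurs.
\end{theorem}

The proof is divided into four steps. The third one also completes the proof of Theorem \ref{main}.

\paragraph{Finiteness of the mass.}
Put $g=P/(\bar EN)$. By (\ref{yeq}) and (\ref{N}), $X=(y,y',g)$ solves
\[
y''=\frac{e^{-\Psi}}{g}\big(\nabla\Psi-2y'\big),\qquad g'=2e^{-\Psi}-\big(\kappa+|y'|^2\big)g ,
\]
and $X=(0,0,2W_*/\kappa)+O(e^{-\mu a})$. The linearization at this limit is
\[
\delta y''+\kappa\,\delta y'=\tfrac\kappa2\nabla^2\Psi_\infty(0)\,\delta y,\qquad \delta g'=-\kappa\,\delta g .
\]
Because $\nabla^2\Psi_\infty\ge0$, its matrix $A$ is diagonalizable, with eigenvalues in $(-\infty,-\kappa]\cup[0,\infty)$.

Let $\Delta$ denote the difference, at equal $a$, of two solutions with the same asymptotic data. One of them may be the background when all the decaying terms are free. Then
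\[
\Delta X'=A\,\Delta X+O\big(e^{-\mu a}|\Delta X|\big)+O(e^{-\kappa a}).
\]
Suppose that $\Delta X=O(e^{-\nu a})$ with $\nu>0$. We integrate the components with nonnegative eigenvalue from infinity, and the others from a finite point. This improves $\nu$ to any number below $\min(\nu+\mu,\kappa)$. Starting from $\nu=\mu$ and iterating, we reach some $\nu\in(\kappa-\mu,\kappa)$. Since $y'$ and $\nabla\Psi$ are $O(e^{-\mu a})$, we conclude that
\begin{equation}\label{diff}
\Delta y,\ \Delta y'=O(e^{-\nu a}),\qquad \Delta\log N,\ \Delta e^{-\Psi}=O(e^{-\kappa_1a})
\end{equation}
for some $\kappa_1>\kappa$. By (\ref{N}), $\Delta P'$ is integrable, so the limit in (\ref{MPhi}) exists.

\paragraph{A convex reduced action.}
We have $P'=2EW>0$, so $P\in[0,\infty)$ can serve as the independent variable. Writing $a_P=da/dP$ and $y_P=dy/dP$, consider
\begin{equation}\label{Lag}
L=-\log a_P-\kappa a+\Psi(a,y)+P\,\frac{|y_P|^2}{a_P}.
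\end{equation}
Each term is jointly convex in $(a,y,a_P,y_P)$ and in the $\log c_j$ of the free charges. The momenta are
\[
\pi_a=-P'-P|y'|^2,\qquad \pi_y=2Py' .
\]
Equation (\ref{yeq}) is the Euler--Lagrange equation $d\pi_y/dP=\nabla\Psi$. Moreover, (\ref{yeq}) and (\ref{N}) give
\[
P''=P'\big(\kappa+|y'|^2-\partial_a\Psi-y'\cdot\nabla\Psi\big),\qquad
(P|y'|^2)'=P'\big(y'\cdot\nabla\Psi-|y'|^2\big).
\]
Their sum is the other Euler--Lagrange equation, $d\pi_a/dP=\partial_a\Psi-\kappa$. Finally, (\ref{N}) alone implies that $L$ is a total derivative,
\begin{equation}\label{onshell}
L=\frac{d}{dP}\big[P\log(2E_0N)\big].
\end{equation}

We now compare the two black holes of Theorem \ref{thermo} at equal $P$. Convexity and the Euler--Lagrange equations of the first one give
\begin{equation}\label{conv}
\tilde L-L\ge\frac{d}{dP}\big[\pi_a(\tilde a-a)+\pi_y\cdot(\tilde y-y)\big]+\sum_j\frac{w_j}{W}\log\frac{\tilde c_j}{c_j}.
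\end{equation}
We integrate this over $0\le P<\infty$ and evaluate each term.

At $P=0$, the bracket equals $-P'(a_h)\log(\tilde S/S)$. At large $P$, we use $P'/P\to\kappa$ and the definition of the mass. The mean value theorem then gives
\[
P'\,(\tilde a-a)\to\frac2\Omega(\tilde M-M).
\]
In particular $\tilde a-a=O(1/P)$, so the estimates (\ref{diff}) also hold at equal $P$. Hence $\pi_y\cdot(\tilde y-y)\to0$, and the bracket tends to $-2(\tilde M-M)/\Omega$. By (\ref{onshell}), the left side of (\ref{conv}) integrates to $\lim P\log(\tilde N/N)=0$. Lastly, $\int(w_j/W)\,dP=\Phi_jQ_j/\Omega$ and $c_j\propto Q_j^2$. Together with (\ref{TS}), these values yield (\ref{tangent}).

\paragraph{Uniqueness.}
Suppose that the two black holes have the same entropy and the same charges. Applying (\ref{tangent}) in both orders gives $\tilde M=M$. Then (\ref{conv}) is an equality for all $P$, and this must hold separately for each convex term of (\ref{Lag}). The strict convexity of $-\log a_P$ gives $\tilde a_P=a_P$, so $\tilde a=a$. The last term then gives $\tilde y_P=y_P$. Both $y$ and $\tilde y$ vanish at infinity, so the solutions coincide. Theorem \ref{main} is proved.

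\paragraph{First law, Smarr formula and temperature.}
The uniform bounds of Lemma \ref{L2}, together with uniqueness, show that the solution depends continuously on $(S,Q_j)$. So do $T$ and, by dominated convergence, the $\Phi_j$. Inequality (\ref{tangent}) and the one with the two solutions exchanged then show that $M$ is convex and $C^1$, with differential (\ref{first}).

The system (\ref{sys}) is invariant under
\begin{equation}\label{scale}
(a,Y)\to(a+s,\,Y+\eta s),\qquad (E,P)\to e^{\kappa s}(E,P),\qquad c_j\to e^{\delta_js}c_j .
\end{equation}
If all the decaying terms are free, this sends $M$ to $e^{\kappa s}M$. Differentiating at $s=0$ gives the Smarr formula.

For the temperature, (\ref{TS}) and (\ref{N}) give $TS=\Omega\bar ENe^{2\eta\cdot y}W$ at the horizon. By (\ref{bg}), $\eta\cdot y$ is bounded above where $W>0$. Hence
\[
T\le CS^{\kappa-1}\sup_YW(a_h,Y).
\]
The supremum is a finite concave function of $a_h$, and so it is continuous. If $a_{\rm ext}$ is finite, it vanishes there. Thus, for $\kappa>1$, $T\to0$ as $S\to S_{\rm ext}$, whether or not $S_{\rm ext}=0$. By (\ref{scale}), a large $a_h$ is equivalent to a fixed $a_h$ with small decaying terms. Lemma \ref{L2} then gives $T\ge S^{\kappa-1}/C$ for large $S$. By continuity, $T$ takes every positive value. This proves Theorem \ref{thermo}.

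\section{Dyonic solutions with Solv and Nil horizons}

We now specialize to the model of \cite{BH}, treating the Lifshitz case $\theta=0$ and the hyperscaling violating case together. The solutions of \cite{BH} have the form
\begin{equation}\label{BHmetric}
ds^2=r^{-\frac{2\theta}3}\Big[-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2(\omega_1^2+\omega_2^2)+\ell^2r^{2n-4}\omega_3^2\Big],\qquad e^\phi=r^k .
\end{equation}
With $h=z+n-\theta$, the parameters are
\[
\begin{array}{lllll}
\text{Solv}: & n=2, & z_0=1, & \ell^2=2/h, & \Lambda=-h^2/2,\\
\text{Nil}: & n=4, & z_0=3/2, & \ell^2=h, & \Lambda=-h(h-1)/2,
\end{array}
\]
and
\begin{gather*}
k^2=n(z-z_0)-\theta z+\tfrac13\theta^2,\qquad \gamma k=\tfrac23\theta,\qquad q_1^2=\ell^2h(z-z_0),\\
\lambda_1k=-2n+\tfrac43\theta,\qquad \lambda_2k=2z-n-\tfrac23\theta,\qquad \lambda_3k=\lambda_4k=2-2z+\tfrac43\theta .
\end{gather*}
The electric field $F_{(1)}$ sustains the asymptotics, and $F_{(2)}$ carries the electric charge. For Solv, the magnetic field is $F_{(3)}=p_3\,\omega_1\wedge\omega_2$. For Nil there are two, $F_{(3)}=p_3\,\omega_1\wedge\omega_3$ and $F_{(4)}=p_4\,\omega_2\wedge\omega_3$. We assume
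\begin{equation}\label{range}
z\ge z_0,\qquad \theta<\min(z,n),\qquad \theta^2<12k^2 ,
\end{equation}
where the last condition is $b>0$. This range contains all the Lifshitz cases $\theta=0$, $z>z_0$, and all $\theta<0$ with $z\ge z_0$.

For $f=1$ one has $\Box\log r=hr^{2\theta/3}$. Substitution then shows that (\ref{BHmetric}) solves (\ref{eom}) when only $q_1$ is switched on. It is a scaling background, with $e^a=\ell r^{n-\theta}$ and
\begin{gather*}
\eta=\frac{1}{n-\theta}\Big(1-\frac n3,\,1-\frac n3,\,\frac{2n}3-2,\,k\Big)+\Big(0,0,0,\frac\gamma2\Big),\qquad \kappa=\frac{h}{n-\theta},\\
W_*=\tfrac12(n-\theta)h,\qquad \bar P=(n-\theta)\ell r^h,\qquad \bar E\,da=\ell r^{h-1}dr .
\end{gather*}
Along this background, the remaining charges contribute
\[
w_j=\tfrac12\hat Q_j^2\,r^{-(h+z-\theta)} .
\]
Here $\hat Q_e=q_2/\ell$, while the magnetic $\hat Q_j$ are $p_3$ for Solv, and $p_3/\ell$, $p_4/\ell$ for Nil. Since $z>\theta$, all these charges are free, and clearly $\kappa>1$.

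Theorems \ref{main} and \ref{thermo} therefore apply. The Solv black holes form a family with three independent parameters $(S,q_2,p_3)$, and the Nil black holes a family with four, $(S,q_2,p_3,p_4)$. The families of \cite{BH} have two. Purely electric and purely magnetic black holes exist at every temperature. The Smarr formula reads
\begin{equation}
hM=(n-\theta)TS+\tfrac12(h+z-\theta)\sum_j\Phi_jQ_j .
\end{equation}
The magnetic potentials are given by (\ref{MPhi}), and they can be varied independently of the electric one.

Although the general solution is not given in closed form, its mass can be bounded explicitly. Assume also that $\theta<n/2$. Give the electric charge the weight $\sigma_e=(\frac n2-\theta)/(n-\theta)$, and each magnetic charge the weight $1/(n-\theta)$. Substituting the couplings above, one finds
\begin{equation}\label{weights}
\sum_j\sigma_j=1,\qquad \sum_j\sigma_j(\beta_j+2\eta)=0 .
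\end{equation}
Define $r_h$ by $S=2\pi\Omega\ell r_h^{n-\theta}$, and let
\[
\mathcal M(r_h,G)=\frac{\Omega\ell}{2}\Big[(n-\theta)r_h^h+\frac{G}{(z-\theta)r_h^{z-\theta}}\Big],\qquad
G_-=\prod_j\Big(\frac{\hat Q_j^2}{\sigma_j}\Big)^{\sigma_j},\qquad G_+=\sum_j\hat Q_j^2 .
\]

\begin{theorem}\label{bounds}
Every black hole of these families satisfies
\begin{equation}\label{twosided}
\mathcal M(r_h,G_-)\le M\le\mathcal M(r_h,G_+).
\end{equation}
The lower bound is attained if and only if $\hat Q_j^2/\sigma_j$ is the same for all $j$. In that case the two bounds coincide, and the black hole is the one of \cite{BH}.
\end{theorem}

\begin{proof}
By (\ref{N}) and (\ref{MPhi}),
\[
M=\frac\Omega2\bar P(a_h)+\Omega\int_{a_h}^\infty\bar E\,\big(W_*-Ne^{-\Psi}\big)\,da .
\]
The weighted arithmetic-geometric mean inequality and (\ref{weights}) give
\[
e^{-\Psi}=e^{-\Psi_\infty}-\tfrac12r^{-(h+z-\theta)}\sum_j\hat Q_j^2e^{(\beta_j+2\eta)\cdot y}
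\le W_*-\tfrac12G_-\,r^{-(h+z-\theta)} .
\]
Since $N\le1$, the lower bound follows. Equality forces $N\equiv1$, hence $y\equiv0$, and then $G_-=G_+$. The latter holds exactly when the ratios $\hat Q_j^2/\sigma_j$ agree.

For the upper bound, take the trial configuration $\tilde y=0$, $\tilde N=1$, with $\tilde P$ determined by (\ref{N}) and $\tilde P(a_h)=0$. Its mass is $\mathcal M(r_h,G_+)$. It has $W>0$ exactly when $r_h>r_0$, where $r_0\ge0$ is the point at which $\mathcal M(\cdot,G_+)$ is smallest. The derivation of (\ref{tangent}) used only (\ref{N}) and (\ref{diff}) for the second configuration. Here (\ref{diff}) holds, by comparing both configurations with the background. This gives the upper bound for $r_h>r_0$. For $r_h\le r_0$ it follows because $M$ increases with $r_h$, while $\mathcal M(\cdot,G_+)$ decreases on that interval.

If $G_-=G_+=G$, the lower bound is therefore attained, and $y\equiv0$. The metric is (\ref{BHmetric}) with
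\[
f=\frac{P}{\bar P}=1-\frac{2M}{\Omega\ell(n-\theta)r^h}+\frac{G}{(n-\theta)(z-\theta)\,r^{h+z-\theta}} ,
\]
which is the solution of \cite{BH}.
\end{proof}

For the Lifshitz Solv black holes, $G_-=2|\hat Q_e\hat Q_m|$ and $G_+=\hat Q_e^2+\hat Q_m^2$. The Reissner--Nordstr\"om-like mass formula of \cite{BH} thus becomes an upper bound when the charges are not in the special ratio.

\section{The $\SL$ horizon and the Einstein--Maxwell case}

The potential (\ref{W}) for $\SL$ differs from the one for Nil only by the term $e^{-u_1-u_2-\gamma\phi}$. Along the Nil background of Sec.~5, this term equals $r^{-2}$, so it has $\delta_j=2/(4-\theta)>0$. That background is therefore a scaling background for $\SL$ as well.

It follows that, for all $(z,\theta)$ in the Nil range (\ref{range}), for every electric charge $q_2$ and every $S>S_{\rm ext}$, there is exactly one static black hole with an $\SL$ horizon. It approaches (\ref{BHmetric}) with $n=4$, $f=1$ and the $\SL$ one-forms. It obeys the first law, with the mass measured from a reference solution, and every temperature occurs.

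Next, take one gauge field and $\gamma=\lambda_1=0$. The dilaton equation $(P\phi')'=0$ makes $\phi$ constant, and we are left with Einstein--Maxwell theory. The metrics (\ref{BHmetric}) with $\theta=0$, $z=z_0$ and $f=1$ are the vacuum backgrounds of \cite{CW}, with $\Lambda=-9/2$ for Solv and $\Lambda=-99/8$ for Nil. On the Solv background, the electric and magnetic terms decay as $r^{-4}$, while $h=3$. On the Nil background they decay as $r^{-8}$ and $r^{-6}$, while $h=11/2$. All these charges are thus free.

The threshold can now be computed in closed form. For Solv,
\[
W=|\Lambda|-e^{-2u_3}-\tfrac12e^{-2a}\big(q^2+p^2e^{2u_3}\big),\qquad
\sup_YW=|\Lambda|-\tfrac12q^2e^{-2a}-\sqrt2\,|p|e^{-a}.
\]
For Nil and $\SL$, the curvature and magnetic terms can be made arbitrarily small at fixed $a$. Therefore
\begin{equation}\label{extEM}
\frac{S_{\rm ext}}{2\pi\Omega}=\frac{|p|+\sqrt{p^2+|\Lambda|q^2}}{\sqrt2\,|\Lambda|}\quad(\text{Solv}),\qquad
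\frac{S_{\rm ext}}{2\pi\Omega}=\frac{|q|}{\sqrt{2|\Lambda|}}\quad(\text{Nil and }\SL).
\end{equation}
Theorem \ref{main} proves the existence and uniqueness of the electric black holes with $\Lambda<0$ computed numerically in \cite{AS1}. It extends them to an arbitrary magnetic charge and gives their exact domain of existence.

For $q=0$, (\ref{extEM}) gives $S_{\rm ext}=0$ in the $\SL$ case. The vacuum equations $G_{\mu\nu}+\Lambda g_{\mu\nu}=0$ thus admit static black holes with an $\SL$ horizon of any volume, with the scaling exponents of the Nil solution at infinity. This gives an affirmative answer to the existence question left open in \cite{CW}.

Finally, for $\gamma=0$, any constant $\bar Y$ is a scaling background, with $\eta=0$, $W_*=|\Lambda|$ and $\kappa=4/3$. These are the asymptotically locally AdS boundary conditions, with an arbitrary squashing of the boundary. The electric charges are free and the magnetic ones are part of the boundary data. Theorem \ref{main} then covers the numerical solutions of \cite{AS2}, with the same thresholds (\ref{extEM}). For the neutral AdS case, see also \cite{CSWMK}.

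\section{Conclusions}

We have shown that static black holes with Solv, Nil and $\SL$ horizons are labeled by their entropy and charges, subject only to the condition $S>S_{\rm ext}$. The dyonic solutions of \cite{BH} are the members of these families for which the anisotropy and the dilaton keep their background values at every radius. They are also the ones that saturate the bounds (\ref{twosided}). The first law holds with all the free charges varied independently.

The uniqueness statement concerns non-degenerate horizons within the ansatz (\ref{ansatz}), and the proof requires $\gamma^2<16/3$. We have not obtained closed forms for the general solution. Two questions seem natural for future work. The first is the geometry of the zero temperature limit, in particular when the supremum of $W$ is not attained. The second is stability. The convexity of $M$ shows that $TS$ is nondecreasing in $S$, but it does not decide whether the specific heat is always positive.

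\begin{thebibliography}{99}

\bibitem{KLM} S.~Kachru, X.~Liu and M.~Mulligan, Phys.\ Rev.\ D {\bf 78}, 106005 (2008).

\bibitem{CW} C.~Cadeau and E.~Woolgar, Class.\ Quant.\ Grav.\ {\bf 18}, 527 (2001), gr-qc/0011029.

\bibitem{Hervik} S.~Hervik, J.\ Geom.\ Phys.\ {\bf 52}, 298 (2004); ``Ricci nilsoliton black holes,'' arXiv:0707.2755.

\bibitem{BH} M.~Bravo-Gaete and M.~Hassa\"ine, ``Thermodynamics of dyonic black holes with Thurston horizon geometries,'' Phys.\ Rev.\ D {\bf 97}, 024020 (2018), arXiv:1710.02720.

\bibitem{AS1} R.~E.~Arias and I.~Salazar Landea, ``Thermoelectric transport coefficients from charged Solv and Nil black holes,'' JHEP {\bf 12}, 087 (2017), arXiv:1708.04335.

\bibitem{FFK} F.~Faedo, D.~A.~Farotti and S.~Klemm, ``Black holes in Sol minore,'' JHEP {\bf 12}, 151 (2019), arXiv:1908.07421.

\bibitem{FKM} F.~Faedo, S.~Klemm and P.~Mariotti, ``Rotating black holes with Nil or $SL(2,\mathbb R)$ horizons,'' JHEP {\bf 05}, 138 (2023), arXiv:2212.04890.

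\bibitem{Amano} M.~A.~G.~Amano, ``Holographic homogeneous black branes from anisotropic scaling,'' arXiv:2611.20673.

\bibitem{AS2} R.~E.~Arias and I.~Salazar Landea, ``Intermediate scalings for Solv, Nil and $SL_2(\mathcal R)$ black branes,'' arXiv:1812.09108.

\bibitem{CDK} P.~T.~Chru\'sciel, E.~Delay and P.~Klinger, ``Non-singular spacetimes with a negative cosmological constant: IV. Stationary black hole solutions with matter fields,'' Class.\ Quant.\ Grav.\ {\bf 35}, 035007 (2018).

\bibitem{CSWMK} P.~T.~Chru\'sciel, J.~Song, R.~Wutte, M.~Maliborski and K.~Kr\"oncke, ``Static vacuum metrics in $(4+1)$ dimensions with $\Lambda<0$ and squashed conformal infinity,'' arXiv:2607.22237.

\bibitem{Butt} T.~Buttsworth, ``The Dirichlet problem for Einstein metrics on cohomogeneity one manifolds,'' Ann.\ Global Anal.\ Geom.\ {\bf 54}, 155 (2018).

\bibitem{McCann} R.~J.~McCann, ``A convexity principle for interacting gases,'' Adv.\ Math.\ {\bf 128}, 153 (1997).

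\bibitem{Li} G.~Li, ``On uniqueness of conformally compact Einstein metrics with homogeneous conformal infinity,'' arXiv:1612.09358.

\bibitem{Deimling} K.~Deimling, {\it Nonlinear Functional Analysis} (Springer, Berlin, 1985), Ch.~2.

\end{thebibliography}
\end{document}
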